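# Two interacting particles in a disordered chain: Exact decay rates of level curvatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate at which the flux curvatures of two-particle levels decay with the circumference $L$ of a disordered ring, for any disorder strength and weak on-site interaction $U$. A level formed from two localised states a distance $sL$ apart has the rate $\min(\gamma_{\rm m},\gamma_0+2s\gamma_{\rm m})$. Here $\gamma_{\rm m}$ is the smaller Lyapunov exponent of the two states and $\gamma_0$ is the smallest one in the band. The interaction therefore multiplies the typical curvature by $e^{\kappa L}$, with an explicit $\kappa$ that stays positive as $U\to0$. This proves the enhancement observed numerically by Wobst and Weinmann, and shows that their one-parameter scaling law cannot hold asymptotically in long rings.

## 1 Introduction

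The curvature of an energy level with respect to an enclosed flux is a standard measure of localisation [1]. For one particle on a long ring it decays exponentially with the circumference and is log-normally distributed [2].

For two particles, Shepelyansky [3] and Imry [4] argued that a close pair can travel beyond the one-particle localisation length. The size of this effect has been studied mainly by simulation [5–7]. The rigorous results of [8, 9] establish localisation. They bound amplitudes from above, and so cannot detect an enhancement.

Akkermans and Pichard [10] predicted that interactions raise the curvatures in an insulator, through the small fraction of states in which the particles overlap. Wobst and Weinmann [11] found such an increase numerically for $L\le180$. Their data for the dimensionless typical curvature $\tilde g$ follow the law

$$\tilde g(U)/\tilde g(0)\approx\big(\tilde g(0)/\tilde g_{\rm crit}\big)^{m(U)},\tag{1}$$

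with a negative exponent that vanishes at $U=0$. To our knowledge, neither the increase nor the exponent has been derived in a controlled way.

We solve the problem for long rings and weak interaction. The curvature decays as $e^{-\Gamma L}$, with

$$\Gamma=\min(\gamma_{\rm m},\ \gamma_0+2s\gamma_{\rm m}).\tag{2}$$

The second entry has a simple interpretation. The less localised particle tunnels to its partner and borrows energy from it. It circles the ring at the energy where localisation is weakest, gives the energy back, and returns. This resembles transport through sidebands in a driven chain [12]. It needs no pair propagation, and it affects a finite fraction of the distant pairs that [10] treats as non-interacting. The main difficulty is to prove that the many exponentially small amplitudes, which have both signs, do not cancel.

Section 2 defines the model and Section 3 develops the method. Section 4 proves (2) and obtains the typical curvature. Section 5 gives the distribution.

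## 2 Ring with two particles

The ring has sites $1,\dots,L$, hopping $-1$, and independent potentials $V_n$ uniform in $[-W,W]$. A flux $\phi$ puts the phase $\theta=2\pi\phi$ on the bond between $L$ and $1$. With $h(\theta)$ the one-particle Hamiltonian, we study

$$H=h\otimes1+1\otimes h+U\sum_n|nn\rangle\langle nn|$$

on symmetric states, as in [11]. Primes denote $\theta$-derivatives at $\theta=0$. The curvature of a level $E$ is $c=E''$, up to an irrelevant factor $4\pi^2$.

The infinite chain has dense pure point spectrum $S=[-2-W,2+W]$ [13]. Its density of states $\rho$ is at most $1/2W$, and is bounded below by a positive constant on each compact subset of the interior of $S$ [14]. The Lyapunov exponent

$$\gamma(\epsilon)=\int\ln|\epsilon-x|\,\rho(x)\,dx$$

is positive, even and Hölder continuous. Its minimum $\gamma_0$ over $\mathbb R$ is attained in $S$, and $\gamma_{\max}$ denotes its maximum over $S$.

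We write $\epsilon_\mu,\psi_\mu,\Pi_\mu$ for the eigenvalues, eigenfunctions and eigenprojections of $h$. We also put $\gamma_\mu=\gamma(\epsilon_\mu)$ and $G=(h-\epsilon)^{-1}$. The distance on the ring is $\operatorname{dist}(x,y)$, whereas $|x-y|$ is the difference of the labels. An arc $I$ is a proper set of consecutive sites, and $(x,y)$ is the arc strictly between $x$ and $y$. A subscript $I$ refers to the open chain on $I$, and $D_I=\det(h_I-\epsilon)$. For the ring at $\theta=0$ the determinant is called $D$.

## 3 Analytical techniques

### 3.1 Averaging procedure and standard tools

We draw a sample $V$ and an interaction $U$ uniform in $[-u,u]$. We then draw a state $\alpha$ and a site $a$ with probability $\psi_\alpha(a)^2/L$, and independently a second pair $(\beta,b)$. Put

$$d=\operatorname{dist}(a,b),\quad s=d/L,\quad E_0=\epsilon_\alpha+\epsilon_\beta,\quad\gamma_{\rm m}=\min(\gamma_\alpha,\gamma_\beta).$$

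The labels $\alpha,\beta$ are uniform. The sites $a,b$ are uniform and independent of each other and of $V,U$. The local density of states, averaged over a macroscopic arc, converges to $\rho$. Hence $\epsilon_\alpha,\epsilon_\beta,s$ become independent as $L\to\infty$, with laws $\rho$, $\rho$ and the uniform law on $[0,\frac12]$.

A *centre* of $\mu$ is any site with $|\psi_\mu(x)|\ge1/L$. With probability tending to one (abbreviated *whp*), $a$ and $b$ are centres of $\alpha$ and $\beta$. We write $A\preceq B$ for $A\le e^{CL^{3/4}}B$, and $A\asymp B$ if also $B\preceq A$. Constants $C$ do not depend on $L$.

We use four known facts.

**(T1)** The probability that a chain or ring of $n$ sites has at least $k$ levels in an interval $J$ is at most $(n|J|/2W)^k/k!$ [15].

**(T2)** Take a two-particle configuration with a particle at $x$, on the ring or an arc, at any $U$. Its spectral measure, averaged over $V_x$ alone, has density at most $C$ (spectral averaging [16]).

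**(T3)** Let $P$ be a polynomial of degree at most 8 in at most four potentials, with largest coefficient of modulus $M$. Then $\mathbb P(|P|<tM)\le Ct^{1/8}$ [17].

**(T4)** Let $N$ be analytic with $|N|\le e^\Lambda$ on $|z|\le3$, and let $\max_{|z|\le2}|N|\ge e^{-\Lambda}$. Then the mean of $\ln^-|N|$ over any unit segment in $|z|\le2$ is at most $C\Lambda$. This is Cartan's estimate. It follows from the Riesz decomposition of the non-negative superharmonic function $\Lambda-\ln|N|$ and Harnack's inequality.

### 3.2 One-particle states

As in [18], we obtain localisation from large deviations of determinants.

**Lemma 1.** *With probability $1-O(L^{-2})$, the following holds for the ring and for all arcs $I$. All level spacings exceed $L^{-6}$, and*

$$|D_I(\epsilon)|\asymp e^{\gamma({\rm Re}\,\epsilon)|I|}\operatorname{dist}(\epsilon,\operatorname{spec}h_I)\tag{3}$$

*for all $\epsilon$ with $|{\rm Re}\,\epsilon|\le3W+7$ and $|{\rm Im}\,\epsilon|\le L^{-8}$.*

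*Proof.* The spacings follow from (T1). Fix a real $\epsilon$. The determinant is affine in each $V_x$, and $\ln|V_x-p|$ minus its mean has an exponential moment bounded uniformly in $p$. Bernstein's martingale inequality therefore puts $\ln|D_I|$ within $L^{3/4}$ of its mean $a_{|I|}$, except with probability $2e^{-\sqrt L/C}$.

Removing a site $x$ splits $I$ into $I_1$ and $I_2$, with $D_I=D_{I_1}D_{I_2}(V_x-\epsilon-g_1-g_2)$. The boundary Green functions $g_i$ have the form $1/(V-p)$. Hence $|a_{n+m+1}-a_n-a_m|\le C$, and so $a_n=\gamma n+O(1)$. Closing the ring adds one more Schur complement, whose logarithm is $O(L^{3/4})$ with the same probability.

Apply this on a grid of spacing $L^{-8}$. By (T1) the grid points may also be assumed to lie at least $e^{-L^{3/4}}$ from all spectra. Passing from a grid point to a neighbouring $\epsilon$ changes each factor of $D_I=\prod_j(\lambda_j-\epsilon)$ by $1+O(L^{-2})$, except the factor of the nearest eigenvalue. This gives (3). ∎

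Cramer's rule gives $G_I(x,y)=D_{I_{<x}}D_{I_{>y}}/D_I$ for $x\le y$. On the ring,

$$G(x,y)=\frac{D_{\rm out}+e^{\pm i\theta}D_{(x,y)}}{D+2-2\cos\theta},$$

where "out" is the complement of $[x,y]$ and the second term is absent for $x=y$. Integrating over $|\epsilon-\epsilon_\mu|=L^{-8}$ and using (3), we get

$$|\Pi_\mu(x,y)|\preceq e^{-\gamma_\mu\operatorname{dist}(x,y)},\qquad|\Pi_\mu'(x,y)|,\ |\Pi_\mu''(x,y)|\preceq e^{-\gamma_\mu(L-|x-y|)}.\tag{4}$$

The first bound also holds on arcs, with the distance along the arc. Moreover $\epsilon_\mu'=0$ and $|\epsilon_\mu''|=2/|\partial_\epsilon D|\asymp e^{-\gamma_\mu L}$.

The next lemma excludes resonances. The idea of comparing squared eigenfunctions is due to Klopp [19].

**Lemma 2.** *Fix $\delta>0$. Whp:*

*(i) Each $\epsilon_\mu$ lies at least $L^{-C}$ from the spectrum of every arc that omits a centre of $\mu$.*

*(ii) If $d\ge\delta L$ and $\mu\ne\alpha,\beta$, then $\omega_\mu=E_0-\epsilon_\mu$ lies at least $L^{-C}$ from the spectra of the ring and of all arcs.*

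*Proof.* Let $\Phi$ be a signed sum of at most four eigenvalues. With the other potentials fixed, the solutions $V_x$ of $\Phi=y$ are roots of the determinant of a Kronecker sum. There are at most $L^4$ of them, for all but finitely many $y$. A change of variables gives

$$\mathbb P\big(|\Phi|<t,\ |\partial\Phi/\partial V_x|\ge\sigma\big)\le CL^4t/\sigma .$$

There are polynomially many choices of $\Phi$ and $x$. It thus suffices to bound one component of the gradient below by a power of $L$. In (i), the component at the centre is at least $L^{-2}$.

In (ii) the gradient is $\psi_\alpha^2+\psi_\beta^2-\psi_\mu^2-\varphi^2$, with $\varphi$ an eigenfunction of the ring or an arc. Suppose all its components are below $L^{-20}$. By (4), each of the four functions is concentrated within $\delta L/10$ of a centre. So $\psi_\mu^2$ matches one of the first two squares, say $\psi_\alpha^2$. Then $\psi_\mu(x)=\pm\psi_\alpha(x)+O(L^{-10})$, with a sign depending on $x$.

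By orthogonality, each sign carries at least a third of the weight of $\psi_\alpha$. Hence there are disjoint maximal arcs $J_\pm$ of constant sign, each of weight at least $1/3L$. Put $\lambda=(\epsilon_\alpha+\epsilon_\mu)/2$. Then

$$(h-\lambda)(\psi_\alpha\pm\psi_\mu)=\tfrac12(\epsilon_\alpha-\epsilon_\mu)(\psi_\alpha\mp\psi_\mu).$$

The right side is $O(L^{-10})$ on $J_\pm$, and $\psi_\alpha\pm\psi_\mu$ is $O(L^{-10})$ on the sites adjacent to $J_\pm$. Both arcs therefore have an eigenvalue within $CL^{-9}$ of $\lambda$. By independence and (T1), the probability that any two disjoint arcs have such close eigenvalues is $O(L^{-3})$. ∎

Let $\bar V$ be obtained by resampling $V$ on an arc $Y$ of at most four sites. Whp all $O(L)$ such samples satisfy Lemma 1.

**Lemma 3.** *If a centre $x$ of $\mu$ is at macroscopic distance from $Y$, then $\bar V$ has an eigenstate with*

$$|\bar\epsilon_\mu-\epsilon_\mu|\preceq e^{-2\gamma_\mu\operatorname{dist}(x,Y)},\qquad|(\bar\Pi_\mu-\Pi_\mu)(x,n)|\preceq e^{-\gamma_\mu[\operatorname{dist}(x,Y)+\operatorname{dist}(n,Y)]}.$$

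*Proof.* The function $\psi_\mu$ solves the eigenvalue equation of $\bar h$ up to an exponentially small error. So exactly one level of $\bar h$ lies inside $|\epsilon-\epsilon_\mu|=L^{-8}$, and it is exponentially close to $\epsilon_\mu$. Integrate $\bar G-G=\bar G(V-\bar V)G$ over this circle, with and without a factor $\epsilon-\epsilon_\mu$. ∎

We call the replacement of eigenvalues and eigenfunctions by their barred partners *freezing*. Frozen quantities are independent of the potentials $V_y$, $y\in Y$.

### 3.3 Propagation of the pair

Let $G_I^0$ be the resolvent $(E-H_I)^{-1}$ at $U=0$, on unsymmetrised states. Following [5], we project on doubly occupied sites:

$$K_I(n,m)=G_I^0(nn,mm),\qquad Z_I=(1-UK_I)^{-1}.$$

**Lemma 4.** *For every $\eta>0$ there is $U_0>0$ such that, for each real $E$ and $|U|\le U_0$, with probability tending to one as $|I|\to\infty$,*

$$|Z_I(n,m)|\le e^{\eta|I|-2\gamma_0|n-m|}\quad\text{for all }n,m\in I.$$

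*Distances are measured along $I$.*

*Proof.* Let $M(I)=\max\big(1,\max_{n,m}e^{2\gamma_0|n-m|}|Z_I(n,m)|\big)$. Cut $I$ at its midpoint $x$ into $I_1$ and $I_2$. We write $\Xi\ge1$ for any random factor with $\mathbb E\ln\Xi\le C|I|^{3/4}$, uniformly in $E$ and $|U|\le1$.

By (T2), the norms of the free and interacting resolvents of $I,I_1,I_2$ are bounded by $\Xi$. So are the norms of the three matrices $Z$, because $Z_I-1$ is $U$ times the projected interacting resolvent. The eigenfunction expansion and (4) at scale $|I|$ give

$$|G^0_I(x_1x_2,y_1y_2)|\le\Xi\,e^{-\gamma_0(|x_1-y_1|+|x_2-y_2|)}.$$

On the event where Lemma 1 fails, an extra factor $e^{C|I|}$ suffices and can be absorbed in $\Xi$.

Put $B=U(K_I-K_{I_1}\oplus K_{I_2})$. In the resolvent identity for the cut bond, one particle passes through $x$. The three mutual distances of $n,m,x$ add up to twice the largest one, so

$$|B(n,m)|\le\Xi\,e^{-2\gamma_0\max(|n-x|,|m-x|,|n-m|)}.$$

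With $Z_*=Z_{I_1}\oplus Z_{I_2}$ we have

$$Z_I=Z_*+Z_*BZ_*+Z_*BZ_IBZ_*.$$

The first two terms are at most $\Xi M(I_1)M(I_2)e^{-2\gamma_0|n-m|}$ when $n,m$ lie on opposite sides of $x$. For $n\in I_j$, the entries of row $n$ of $Z_*B$, and of column $n$ of $BZ_*$, are at most $\Xi M(I_j)e^{-2\gamma_0|n-x|}$. Using this at both ends bounds the third term in the same way. If $n,m$ lie on the same side, we use it only at the site farther from $x$, and norm bounds for the other factors. In all cases,

$$M(I)\le\Xi\,M(I_1)M(I_2).$$

Iterating down to blocks $J$ with $k\le|J|<2k$ gives

$$\ln M(I)\le\sum_J\ln M(J)+Y_k,\qquad Y_k\ge0,\quad\mathbb EY_k\le C|I|k^{-1/4}.$$

For fixed $k$, (T2) shows that $\mathbb E\ln M(J)\to0$ as $U\to0$, uniformly in $E$. Choosing first $k$ and then $U_0$, we obtain $\mathbb E\ln M(I)\le\eta|I|/2$ for all long $I$.

Now use the same decomposition with a larger $k$. The blocks are independent, so the law of large numbers and Markov's inequality give $\limsup\mathbb P(\ln M(I)>\eta|I|)\le Ck^{-1/4}/\eta$. Let $k\to\infty$. ∎

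From now on $\eta=\gamma_0^2/8\gamma_{\max}$, which fixes $U_0=U_0(W)$, and $u\le U_0$.

### 3.4 Formula for the curvature

By symmetry we may assume $\gamma_\alpha\le\gamma_\beta$. We label the ring so that $a,b=(L\mp d)/2$, up to rounding. At the cost of a probability $O(\delta)$ we also assume

$$\delta\le s\le\tfrac12-\delta,\qquad|\gamma_\alpha-\gamma_0-2s\gamma_\alpha|\ge\delta.\tag{5}$$

All statements below hold whp on this event. The letter $\xi$ denotes positive constants depending only on $W$ and $\delta$.

**The level.** Put $f(n)=\sqrt2\,\psi_\alpha(n)\psi_\beta(n)$ and

$$K(n,m)=\sum_{\{\mu,\nu\}\ne\{\alpha,\beta\}}\frac{\Pi_\mu(n,m)\Pi_\nu(n,m)}{E-\epsilon_\mu-\epsilon_\nu},\qquad T=U(1-UK)^{-1},$$

where the sum is over ordered pairs. Eliminating all other product states turns the eigenvalue problem into

$$E=E_0(\theta)+\langle f,Tf\rangle.\tag{6}$$

By Lemmas 1 and 2, the denominators at $E=E_0$ are at least $L^{-C}$. For any real $k$ we have $|1-Uk|<L^{-2}$ with probability $O(L^{-2})$ in $U$. Hence $K$, $T$ and their $E$-derivatives are polynomially bounded in a polynomially small neighbourhood of $E_0$.

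Choose the phases so that $\psi_\alpha(a),\psi_\beta(b)>0$. From (4),

$$|f(n)|\preceq e^{-\gamma_\alpha\operatorname{dist}(n,a)-\gamma_\beta\operatorname{dist}(n,b)}\le e^{-\gamma_\alpha d},\qquad\|f'\|,\|f''\|\preceq e^{-\gamma_\alpha(L-d)}.\tag{7}$$

So (6) has exactly one solution in that neighbourhood, and $|E-E_0|\preceq e^{-2\gamma_\alpha d}$. It is a simple level, and its eigenvector $\Psi$ is exponentially close to the product state. Different unordered pairs give different levels. We therefore describe all but a fraction $O(\delta)+o(1)$ of the spectrum.

Given $a,b,U$ and all potentials except $V_a$, (T2) shows that $E_0$ has a bounded density. So has $E$, because $|\Psi(a,b)|^2\ge\frac13\psi_\alpha(a)^2\psi_\beta(b)^2$. Let $I$ be an arc that omits $a$ and is chosen as a function of $a,b$. Then Lemma 4 and the bound $\|G_I^0\|\le L^C$ apply at both energies.

Extend $K_I$ by zero. For $n\in I$ and all $m$,

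$$|K(n,m)-K_I(n,m)|\preceq e^{-2\gamma_0\operatorname{dist}(n,I^c)}.\tag{8}$$

Indeed, the resolvent identity produces two corrections. In the first, one particle crosses an end $x$ of $I$, and the three mutual distances of $n,m,x$ add up to at least $2\operatorname{dist}(n,x)$. The second comes from the omitted states. It is $\preceq e^{-\gamma_0[\operatorname{dist}(n,a)+\operatorname{dist}(n,b)+d]}\le e^{-2\gamma_0\operatorname{dist}(n,a)}$.

**Decay of $g=Tf$.** Let $\ell(n)$ be the distance from $n$ to $[a,b]$. Then

$$\operatorname{dist}(n,a)+\operatorname{dist}(n,b)=\min\big(d+2\ell(n),\,L-d\big).$$

So $f=f_0+f_1$, with $|f_0(n)|\preceq e^{-\gamma_\alpha d-2\gamma_0\ell(n)}$ and $\|f_1\|\preceq e^{-\gamma_\alpha(L-d)}$. Let $I$ be the ring without $a$. On $I$, the vector $g_0=Tf_0$ satisfies $g_0=UZ_I[f_0+(K-K_I)g_0]$. By (8) and Lemma 4, $|g_0(n)|\preceq e^{\eta L-\gamma_\alpha d-2\gamma_0\ell(n)}$. Consequently

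$$|g(n)|\,e^{-2\gamma_0\operatorname{dist}(n,L)}\preceq\zeta:=e^{-\gamma_\alpha(L-d)}+e^{\eta L-\gamma_\alpha d-\gamma_0(L-d)}.\tag{9}$$

We have $\zeta^2\le e^{-(\Gamma+\xi)L}$. For the first term this follows from $s\le\frac12-\delta$. For the second, put $t=1-2s$ and note that

$$2s\gamma_\alpha+2(1-s)\gamma_0-\Gamma\ge\max(\gamma_0t,\ \gamma_0-\gamma_{\max}t)\ge\gamma_0^2/2\gamma_{\max}=4\eta.$$

**Differentiation.** Since $T'=TK'T$, at fixed $E$ we have

$$\langle f,Tf\rangle''=2\langle f'',g\rangle+\langle g,K''g\rangle+2\langle j,Tj\rangle,\qquad j=f'+K'g.$$

By (4), the entries of $K'$ and $K''$ are $\preceq e^{-\gamma_0L}$ for $|n-m|\le L/2$. The remaining entries are

$$\preceq e^{-2\gamma_0(L-|n-m|)}\le e^{-2\gamma_0[\operatorname{dist}(n,L)+\operatorname{dist}(m,L)]}.$$

Let $\hat K$ be $K''$ with these remaining entries set to zero. By (9), the term with $j$ and the term with $K''-\hat K$ are both $\preceq\zeta^2$.

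Finally, $E'=0$ by time reversal. The $E$-derivative of $\langle f,Tf\rangle$ is exponentially small, and so is $E-E_0$. We arrive at

$$c=e^{-\Gamma L}\big[F(U)+O(e^{-\xi L})\big],\qquad F(U)=e^{\Gamma L}\big[E_0''+2\langle f'',Tf\rangle+\langle Tf,\hat KTf\rangle\big],\tag{10}$$

where everything in $F$ is evaluated at $E_0$. By (7), $|F(U)|\preceq1$. We take the products in (10) to be bilinear, so that $F$ is a rational function of $U$ with real poles.

## 4 Typical curvatures

**Theorem.** *Let $W>0$, $0<u\le U_0(W)$ and $\tau>0$. Let $c$ be the curvature of the level attached to $(\alpha,\beta)$, and let $\Gamma$ be given by (2). Let $\mathcal B$ be the event that $|E_0|\le2+W$ and*

$$\big|L^{-1}\ln|c|+\Gamma\big|>\tau .$$

*Then*

*(a) $\ \lim_{L\to\infty}\mathbb P\big(\mathcal B,\ |\gamma_\alpha-\gamma_\beta|\ge\tau\big)=0$;*

*(b) $\ \lim_{u\to0}\limsup_{L\to\infty}\mathbb P(\mathcal B)=0$.*

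Part (a) gives the exact rate at finite interaction whenever the two Lyapunov exponents differ. Part (b) also covers equal exponents. The upper bound on $|c|$ is contained in (10). For the lower bound we first find a Taylor coefficient of $F$ that is not small, and then continue to finite $U$.

### 4.1 Curvatures without interaction

**Lemma 5.** $|E_0''|\asymp e^{-\gamma_\alpha L}$.

*Proof.* Let $D_a$ be the determinant of the ring without $a$ at energy $\epsilon_\alpha$, and define $D_b$ likewise at $\epsilon_\beta$. The residue of $G(a,a)$ gives $\epsilon_\alpha''=2\psi_\alpha(a)^2/D_a$. Hence

$$E_0''=2\big[\psi_\alpha(a)^2D_b+\psi_\beta(b)^2D_a\big]/D_aD_b.$$

Freeze with $Y=\{L-1,L,1\}$. The bracket becomes a polynomial in these three potentials. Its coefficient of $V_{L-1}V_1$ has the form $x(V_L-\bar\epsilon_\beta)+y(V_L-\bar\epsilon_\alpha)$, where $|x|\asymp e^{\gamma_\beta L}$ by Lemmas 1 and 2. Since $|\bar\epsilon_\alpha-\bar\epsilon_\beta|\ge L^{-6}$, some coefficient is $\succeq|x|$.

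By (T3) with $t=e^{-L^{3/4}}$, the bracket is $\succeq e^{\gamma_\beta L}$ for all labels at once. The error from freezing is exponentially smaller, and $|D_aD_b|\asymp e^{(\gamma_\alpha+\gamma_\beta)L}$. ∎

### 4.2 Second order in the interaction

**Lemma 6.** *Suppose $\Gamma<\gamma_\alpha$ and $E_0\in S$. Then $X=e^{\Gamma L}\langle f,\hat Kf\rangle$ satisfies $|X|\ge e^{-o(L)}$ whp.*

*Proof.* **Step 1: decomposition into channels.** By (5) and (7), restricting $f$ to the window $\mathcal W=\{n:\ell(n)\le\delta L/10\}$ changes $X$ by $O(e^{-\xi L})$. For $n,m\in\mathcal W$ we claim that

$$K''(n,m)=-2\sum_{\mu\ne\alpha,\beta}\psi_\mu(n)\psi_\mu(m)\,G''(n,m;\omega_\mu)+O(e^{-(\gamma_0+\xi)L}).$$

The main term arises when both derivatives act on the same particle. The mixed terms $\Pi_\mu'\Pi_\nu'$ are negligible by (4). For $\mu=\beta$, the function $G$ is replaced by its regular part at $\epsilon_\alpha$, which is a Cauchy integral over $|\epsilon-\epsilon_\alpha|=L^{-8}$. That term is $\preceq e^{-\gamma_\alpha L}\le e^{-(\gamma_0+\delta)L}$, and so is the term $\mu=\alpha$.

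Identify site $0$ with site $L$, and let $I=(0,L)$. Define the solution with source $y$ and energy $\lambda$ by

$$\chi_y(n;\lambda)=\begin{cases}D_{(n,L)}/D_{(y,L)},&n\ge y,\\ D_{(0,n)}/D_{(0,y)},&n\le y.\end{cases}$$

The Schur complement at site $L$ reads

$$G(n,m)=G_I(n,m)+\frac{[e^{i\theta}\chi_0(n)+\chi_L(n)]\,[e^{-i\theta}\chi_0(m)+\chi_L(m)]}{V_L-p+(2-2\cos\theta)/D_I},$$

$$p(\omega)=\omega+\big(D_{(1,L)}+D_{(0,L-1)}+2\big)/D_I .$$

Differentiating the denominator produces a term $\preceq e^{-3\gamma_0L/2}$ on $\mathcal W$. Therefore

$$X=\sum_\mu\frac{r_\mu}{V_L-p_\mu}+O(e^{-\xi L}),\qquad p_\mu=p(\omega_\mu),\quad r_\mu=4e^{\Gamma L}A_\mu^0A_\mu^L,\tag{11}$$

$$A_\mu^y=\sum_{n\in\mathcal W}f(n)\,\psi_\mu(n)\,\chi_y(n;\omega_\mu).$$

Lemmas 1 and 2 give $|r_\mu|\preceq1$ and $|V_L-p_\mu|\ge L^{-C}$. If $\mu$ has a centre with $\ell>\delta L/5$, then $r_\mu=O(e^{-\xi L})$. We drop these terms.

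**Step 2: large residues.** Fix a small $r>0$. For $E_0\ge0$ choose a closed interval $\Omega\subset(0,2+W)$ on which $\gamma\le\gamma_0+r^2$. For $E_0<0$ take its mirror image. Then $E_0-\Omega$ stays in a fixed compact subset of the interior of $S$.

Call $\mu$ *favourable* if $\omega_\mu\in\Omega$ and $\mu$ has a centre at a distance between $rL$ and $2rL$ from $b$, placed in one of two ways:

- to the left of $b$, with $\gamma_\mu\ge\gamma_\beta-r^2$;
- to the right of $b$, with $\gamma_\mu\le\gamma_\beta+r^2$.

We show that every favourable $\mu$ obeys

$$|r_\mu|\ge e^{-CrL},\tag{12}$$

with $C$ independent of $r$. Write $x_1<x_2$ for $b$ and the centre of $\mu$ in increasing order, and $\gamma_1,\gamma_2$ for the exponents of the corresponding states. By construction $\gamma_1\ge\gamma_2-r^2$.

An eigenfunction with centre $x$ is determined by its values at $x$ and $L$. On $\mathcal W$ it equals $\psi(x)\chi_x$, up to an error $e^{-\xi L}$ times its bound (4). So, apart from such errors and a factor $\asymp1$, each amplitude is

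$$\mathcal A=\sum_{n\in\mathcal W}\prod_{i=1}^4\chi_{y_i}(n;\lambda_i).$$

The ordered sources are $(0,a,x_1,x_2)$ for $A_\mu^0$ and $(a,x_1,x_2,L)$ for $A_\mu^L$. The energies $\lambda_i$ are $\epsilon_\alpha,\epsilon_\beta,\epsilon_\mu,\omega_\mu$ in the corresponding order.

The $n$th term is $\preceq e^{-\Theta(n)}$, where $\Theta(n)=\sum_i\gamma(\lambda_i)|n-y_i|$. In both cases the slope of $\Theta$ is at most $r^2$ to the left of $x_1$, and at least $-2r^2$ to the right. Thus $\min\Theta\ge\Theta(x_1)-2r^2L$.

Place $Y=\{k,\dots,k+3\}$ between $y_2$ and $y_3$, at distance $t=\gamma_0rL/2\gamma_{\max}$ from $x_1$. Going from $x_1$ to $Y$, the function $\Theta$ increases at a rate of at most $2\gamma_1+r^2-2\gamma_0\le2\gamma_1-\gamma_0$. By Lemma 3, freezing moves the four energies by $\preceq e^{-2\gamma_1t}$. By Cauchy's estimate it changes $\mathcal A$ by

$$\preceq e^{-2\gamma_1t-\min\Theta}\preceq e^{-\Theta(k)-\gamma_0t+2r^2L}.$$

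For small $r$, this error and the previous ones are exponentially smaller than $e^{-\Theta(k)}$.

Multiply the frozen $\mathcal A$ by the four denominators whose arcs contain $Y$. The result is a polynomial of degree at most two in each potential on $Y$. Put $v=V_{k+1}$, $w=V_{k+2}$ and

$$P(v)=(v-\lambda_1)(v-\lambda_2),\quad Q(v)=(v-\lambda_3)(v-\lambda_4),\quad m_i=(v-\lambda_i)(w-\lambda_i)-1 .$$

The coefficient of $V_k^2V_{k+3}^2$ is

$$\prod_{i=1,2}D_{(k+3,L)}(\lambda_i)\prod_{i=3,4}D_{(0,k)}(\lambda_i)\ \times\ \big[C_1m_1m_2+C_2m_3m_4+P(w)+Q(v)\big].$$

Here $C_1$ and $C_2$ collect the sites $n<k$ and $n>k+3$, and do not depend on $v,w$. The sites $k+1$ and $k+2$ give $P(w)$ and $Q(v)$. The sites $k$ and $k+3$ give nothing.

Whatever $C_1$ and $C_2$ are, the bracket has a coefficient of modulus at least $L^{-6}/C$. There are two cases.

- The sums $\lambda_1+\lambda_2$ and $\lambda_3+\lambda_4$ differ. Their difference is then $2|\bar\epsilon_\mu-\bar\epsilon_\alpha|$ or $2|\bar\epsilon_\mu-\bar\epsilon_\beta|$. Since the $m_i$ are symmetric in $v,w$, the coefficients of $v$ and of $w$ differ by this amount.
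- The sums agree. Then $P-Q$ is a constant $q$, and direct expansion gives $m_1m_2-m_3m_4=q\,[P(w)+Q(v)+2]$. The bracket equals
$$(C_1+C_2)\,m_3m_4+(C_1q+1)\,[P(w)+Q(v)+2]-2 .$$
Its coefficients of $v^2w^2$, $v^2$ and $1$ cannot all be small.

By (T3) and Lemmas 1 and 2, $|\mathcal A|\succeq e^{-\Theta(k)}$ for all labels and positions at once. The two values of $\Theta(k)$ add up to at most $2\gamma_\alpha d+\gamma_0L+CrL$. This proves (12).

**Step 3: a favourable pole lies near $V_L$.** Take either arc $J$ of sites at distance between $rL$ and $2rL$ from $b$. Changing one potential, or cutting one bond, changes its eigenvalue counting function by $O(1)$. By Azuma's inequality this function is whp within $L^{2/3}$ of $|J|\int_{-\infty}^\epsilon\rho$. Every subinterval of $E_0-\Omega$ of length $L^{-1/4}$ therefore contains three eigenvalues of $h_J$.

A combination of the three eigenfunctions vanishes at both end sites of $J$. It is an approximate eigenfunction of the ring, with error at most $L^{-1/4}$. Hence the ring has an eigenstate with a centre in $J$ and an energy within $2L^{-1/4}$ of that subinterval. Choosing the appropriate side of $b$, we see that the favourable $\omega_\mu$ are $CL^{-1/4}$-dense in $\Omega$.

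Now let $J$ be the arc of radius $n=L^{1/100}$ around site $L$. On the infinite chain, almost surely no eigenfunction vanishes at a site, since otherwise two independent half-chains would share an eigenvalue. The spectral measure at a site thus charges the interior of $\Omega$. By weak convergence, $h_J$ has whp an eigenvalue in $\Omega$ with weight at least $n^{-2}$ at site $L$.

By Lemma 1 at scale $n$, the other eigenvalues of $h_J$ are at least $n^{-6}/C$ away. For the nearest favourable $\omega_\mu$ we get

$$|G_J(L,L;\omega_\mu)|\ge n^{-2}L^{1/4}/C-Cn^6 .$$

Replacing $G_J$ by $G$ costs at most $L^Ce^{-\gamma_0n/2}$, by Lemma 2 and (4) at scale $n$. Since $G(L,L)=1/(V_L-p)$, some favourable $\mu$ has

$$|V_L-p_\mu|\le\tfrac12L^{-1/5}.\tag{13}$$

**Step 4: the channels do not cancel.** Freeze all eigenvalues and eigenfunctions in (11), with $Y=\{L-1,L,1\}$. By Lemma 3 this changes $r_\mu$ and $p_\mu$ by $O(e^{-\xi L})$. The weights used to draw $\alpha$ and $\beta$ also change negligibly, so we may draw them from $\bar V$. The function

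$$\mathcal X(v)=\sum_\mu\frac{r_\mu}{v-p_\mu}$$

is then independent of $V_L$, and $X=\mathcal X(V_L)+O(e^{-\xi L})$.

Its poles are separated. The expression $(p_\mu-p_\nu)D_I(\omega_\mu)D_I(\omega_\nu)$ is a polynomial in $V_1,V_{L-1}$ with top coefficient

$$(\omega_\mu-\omega_\nu)\,D_{(1,L-1)}(\omega_\mu)\,D_{(1,L-1)}(\omega_\nu).$$

The ratio $D_I/D_{(1,L-1)}$ is a product of two Schur complements, and is at most $L^C$ by Lemma 2. So (T3) gives $|p_\mu-p_\nu|\ge L^{-C}$ for all $\mu\ne\nu$.

Divide $[-W,W]$ into cells of length $\Delta=L^{-1/5}$. There are at most $L$ poles. All but a vanishing fraction of the cells thus have at most $L^{0.9}$ poles within $4\Delta$ of their midpoint. By (13), $V_L$ lies whp in such a cell which also has a favourable pole within $2\Delta$ of its midpoint. For any cell of this kind, put

$$N(v)=\mathcal X(v)\prod\frac{v-p_\mu}{\Delta},$$

with the product over the poles within $4\Delta$. Within $3\Delta$ of the midpoint, $N$ is analytic and at most $e^{o(L)}$. At the favourable pole, (12) and the separation give $|N|\ge e^{-CrL-o(L)}$.

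By (T4), the mean of $\ln^-|N|$ over the cell is at most $CrL+o(L)$. The same follows for $\mathcal X$, because the product is at most $e^{o(L)}$. Averaging over $V_L$, we find for every small $\sigma>0$ that

$$\limsup_{L\to\infty}\mathbb P\big(|X|<e^{-\sigma L}\big)\le Cr/\sigma .$$

Let $r\to0$. ∎

### 4.3 Finite interaction

If $\Gamma=\gamma_\alpha$, then $|F(0)|\asymp1$ by Lemma 5. Otherwise the coefficient of $U^2$ in $F$ is $X+2e^{\Gamma L}\langle f'',Kf\rangle$, and the second term is $\preceq e^{-\delta L}$ by (5). In both cases, a Taylor coefficient of order at most two has modulus at least $e^{-o(L)}$.

Let $k_j$ be the eigenvalues of $K$, and put $\mathcal S=\sum_j\ln(1+3u|k_j|)$. The polynomial $N=\det(1-UK)^2F$ is $\preceq e^{2\mathcal S}$ on $|U|\le3u$. The first three Taylor coefficients of $\det(1-UK)^{-2}$ are at most $L^C$, so $\max_{|U|\le2u}|N|\ge e^{-o(L)}$. By (T4), on any segment of length $u$ in $|U|\le2u$,

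$$\text{mean of }\ln^-|F|\ \le\ C\mathcal S+o(L).\tag{14}$$

To estimate $\mathcal S$, consider first the corresponding sum $\mathcal S_I$ for an arc $I$ that omits $a$. The eigenvalues of $K_I(E)$ above $t>0$ correspond to the levels of $H_I$ that cross $E$ as the interaction grows from $0$ to $1/t$. These levels move monotonically, by a total amount $|I|/t$. The same holds for negative eigenvalues. Since $E_0$ has a bounded conditional density, the mean number of eigenvalues of modulus above $t$ is at most $C|I|/t$. With $\ln(1+x)\le\sqrt x$ this gives

$$\mathbb E\,\mathcal S_I\le C\sqrt u\,|I|.\tag{15}$$

*Proof of (b).* Let $I$ be the ring without $a$. The function $\operatorname{tr}\ln(1+|A|)$ is subadditive in $A$ [20]. We apply this to the rows of $K-K_I$, which are bounded by $L^C$ and by (8). The result is $\mathcal S\le\mathcal S_I+o(L)$.

Equations (14) and (15) now give $\limsup_L\mathbb P(|F(U)|<e^{-\sigma L})\le C\sqrt u/\sigma$. Take $\sigma<\min(\tau,\xi)$ and use (10). Then let $u\to0$, and finally $\delta\to0$. ∎

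*Proof of (a).* It suffices to treat $U$ uniform in $[-U_0,U_0]$, so $u$ can serve as a small auxiliary parameter. We approximate $F$ by a rational function of much lower degree, in the spirit of the quasi-analyticity theorems of Beurling and Gonchar (see [21]).

Let $B$ be the arc of radius $R=rL$ around $b$, with $r<\delta/2$. Let $f_B$ be $f$ restricted to $|n-b|\le R/2$. Since $\gamma_\beta\ge\gamma_\alpha+\tau$, (7) gives $\|f-f_B\|\preceq e^{-\gamma_\alpha d-\tau R/2}$. Define $F_B$ by replacing $Tf$ in (10) with $g_B=UZ_Bf_B$. Then

$$(1-UK)g_B=Uf_B-U(K-K_B)g_B .$$

By (8) and Lemma 4, the last term is $\preceq e^{-\gamma_\alpha d-(\gamma_0-2\eta)R}$. Hence whp

$$|F-F_B|\le e^{-\sigma R},\qquad\sigma=\min(\tau,\gamma_0)/3,\tag{16}$$

on all of $[-U_0,U_0]$ except a set of measure $o(1)$.

A rational function $\varphi$ with real poles satisfies the Poisson inequality

$$\ln|\varphi(iy)|\le\frac1\pi\int\frac{y\,\ln|\varphi(U)|}{U^2+y^2}\,dU.\tag{17}$$

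On the real axis, $F$ and $F_B$ are $\preceq(1+|U|)^4\big(1+\operatorname{dist}(U,\mathcal Z)^{-2}\big)$. Here $\mathcal Z$ consists of the at most $2L$ inverse eigenvalues of $K$ and $K_B$. For $y\in[u,2u]$, the positive part of the integral in (17) is therefore $o(L)$, both for $F$ and for $F-F_B$. In particular, for small $u$, (16) gives $|F-F_B|\le e^{-\sigma R/2}$ on the segment $[iu,2iu]$.

The function $F_B$ has the same large Taylor coefficient as $F$, up to an exponentially small error. So (14) holds for $F_B$, with $\mathcal S_B$ in place of $\mathcal S$. By (15), $\mathcal S_B\le u^{1/4}R$ except with probability $Cu^{1/4}$. Some point of the segment then has $|F_B|\ge e^{-Cu^{1/4}R-o(L)}$. If $u$ is small enough, independently of $r$, it follows that $|F|\ge e^{-\sigma R/2}$ at this point.

Applying (17) to $F$ there, we obtain

$$\int_{-U_0}^{U_0}\ln^-|F|\,dU\le CrL/u+o(L).$$

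Let $L\to\infty$, then $r\to0$, then $u\to0$. This shows that $L^{-1}\ln^-|F(U)|\to0$ in probability. Equation (10) and $\delta\to0$ complete the proof. ∎

### 4.4 Failure of one-parameter scaling

Fix an energy window $\mathcal I\subset S$. Let $\langle\cdot\rangle$ be the average over $\epsilon_\alpha,\epsilon_\beta$ with weight $\rho(\epsilon_\alpha)\rho(\epsilon_\beta)$, conditioned on $\epsilon_\alpha+\epsilon_\beta\in\mathcal I$.

Like [11], we extract the typical curvature $\tilde c$ from the bulk of the distribution. We define $\ln\tilde c$ as the mean of $\ln|c|$ over samples and levels in $\mathcal I$, after discarding a fraction $q$ at each end. We let $q\to0$ after the other limits.

Since $2s$ is uniform on $[0,1]$, the mean of $\gamma_{\rm m}-\Gamma$ over $s$ is $(\gamma_{\rm m}-\gamma_0)^2/2\gamma_{\rm m}$. The Theorem and Lemma 5 give the following.

**Corollary.** *For every $W>0$, as $L\to\infty$ and then $u\to0$,*

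$$\frac1L\ln\frac{\tilde c(U)}{\tilde c(0)}\ \to\ \kappa=\Big\langle\frac{(\gamma_{\rm m}-\gamma_0)^2}{2\gamma_{\rm m}}\Big\rangle,\qquad\frac1L\ln\tilde c(0)\to-\langle\gamma_{\rm m}\rangle,\tag{18}$$

*in probability with respect to $U$. If $\gamma_\alpha=\gamma_\beta$ has zero weight in $\langle\cdot\rangle$, the limit $u\to0$ is not needed, and (18) holds at $u=U_0$.*

The exponent $\gamma$ is not constant on $S$. If it were, $\rho$ would be the equilibrium measure of $S$, whose density is unbounded. Since $\gamma$ is even and continuous, $\kappa>0$ for every $W$ and every window around $E=0$, including $\mathcal I=S$. Also $\kappa>0$ in every window where equal exponents have zero weight.

Equal exponents can have positive weight only if $\gamma$ is constant on a set of positive measure. For large $W$ their weight is zero in all windows with $4<|E|\le2+W$. To see this, note that $\rho$, and hence $\gamma$, is then analytic on $|\epsilon|<W-2$ [22, Theorem 3]. The bound $\rho\le1/2W$ implies

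$$\gamma(Wx)-\ln W\to\tfrac12\int_{-1}^1\ln|x-y|\,dy\qquad(W\to\infty),\tag{19}$$

uniformly for bounded $x$. So $\gamma$ is not constant on that interval. In the stated windows, at least one of the two energies lies in it.

The quantities $\tilde g$ and $\tilde c$ differ by a factor of order $L$. The asymptotic exponent in (1) at weak interaction is therefore

$$m=-\frac{\big\langle(\gamma_{\rm m}-\gamma_0)^2/\gamma_{\rm m}\big\rangle}{2\langle\gamma_{\rm m}\rangle}.\tag{20}$$

For $\mathcal I=S$ it is strictly negative at every disorder. The limits $U\to0$ and $L\to\infty$ thus do not commute.

By (19), $m=O(\ln^{-2}W)$ for $W\to\infty$, so $m$ depends on the disorder. Two long rings with the same $\tilde g(0)$ and the same weak $U$, but different $W$, can have exponentially different $\tilde g(U)$. No scaling law in the single parameter $\tilde g(0)$ holds in this limit.

## 5 Distribution of curvatures

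The Theorem also fixes the limiting distribution of $x=-L^{-1}\ln|c|$. For given one-particle energies, (2) equals $\gamma_{\rm m}$ with probability $\gamma_0/\gamma_{\rm m}$. Otherwise it is uniform on $[\gamma_0,\gamma_{\rm m}]$. In the same limits as in the Corollary,

$$P(x)=\Big\langle\frac{\gamma_0}{\gamma_{\rm m}}\,\delta(x-\gamma_{\rm m})+\frac1{\gamma_{\rm m}}\,\mathbf 1(\gamma_0<x<\gamma_{\rm m})\Big\rangle .$$

Without interaction the distribution is $\langle\delta(x-\gamma_{\rm m})\rangle$. The fraction of exponentially enhanced levels is therefore $1-\gamma_0\langle1/\gamma_{\rm m}\rangle$, and the fraction of exponentially suppressed levels is zero. By comparison, the fraction of levels in which the particles overlap vanishes as $L\to\infty$.

## 6 Conclusions

We have proved that a weak on-site interaction of either sign enhances the typical two-particle curvature by a factor exponential in the ring size, at every disorder strength. The rate (2), the enhancement (18) and the scaling exponent (20) involve only the one-particle Lyapunov exponent and density of states.

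The results concern $|E|\le2+W$, $|U|\le U_0(W)$ and $L\to\infty$. They hold in probability over $U$, and are not claimed for each individual value. They do not address the metallic regime, and they do not conflict with the approximate scaling found in [11] for rings of several localisation lengths. At stronger interaction, pair propagation may compete with the process identified here, and the rate in that regime remains open.
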